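\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Odd power coupling: a proof with a bump function]{Null-controllability of a reaction-diffusion system with odd power coupling: a proof with a bump function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two heat equations are coupled through an odd power, and a localized control acts on the first one only. Le Balc'h proved that this system is globally null-controllable, with an estimate of the control, by means of Carleman estimates in $L^p$ and a duality method in reflexive spaces. We give a short proof whose only input from control theory is the null-controllability of the scalar heat equation in $L^2$. It rests on one observation: if $w$ is the standard bump function, then $\partial_t w-\Delta w$ has a fixed sign and smooth roots shortly before $w$ dies out. The resulting controls are smooth and compactly supported. We also recover Le Balc'h's local result for more general nonlinearities.
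\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $T$ is a positive time, $\Omega\subset\R^N$ ($N\geq1$) is a bounded connected open set with $C^2$ boundary, and $\omega\subset\Omega$ is open and nonempty. We write
\[
P:=\partial_t-\Delta,\qquad Q_\tau:=(0,\tau)\times\Omega .
\]
Given $f_1,f_2\in C^\infty(\R^2;\R)$ vanishing at the origin, we study the system
\begin{equation}\tag{NL}\label{NL}
\left\{
\begin{array}{ll}
Pu=f_1(u,v)+h1_\omega&\text{in }Q_T,\\
Pv=f_2(u,v)&\text{in }Q_T,\\
u=v=0&\text{on }(0,T)\times\partial\Omega,\\
(u,v)(0)=(u_0,v_0)&\text{in }\Omega .
\end{array}
\right.
\end{equation}
The problem of \textbf{null-controllability} is to choose the \emph{control} $h$ so that the \emph{state} $(u,v)$ vanishes at time $T$.

\subsection{Context}

For one linear equation, the answer is due to Lebeau and Robbiano \cite{LR} and to Fursikov and Imanuvilov \cite{FI}.

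\begin{theo}[\cite{LR,FI}]\label{heat}
Let $\tau>0$ and let $B\subset\Omega$ be open and nonempty. There is $C>0$ such that, for each $y_0\in L^2(\Omega)$, one can find $F\in L^2(Q_\tau)$, vanishing outside $(0,\tau)\times B$ and with $\norm{F}_{L^2(Q_\tau)}\leq C\norm{y_0}_{L^2(\Omega)}$, for which the solution of $Py=F$, $y|_{\partial\Omega}=0$, $y(0)=y_0$ satisfies $y(\tau)=0$.
\end{theo}

Linear systems are surveyed in \cite{AKBGBT}. If $\partial_uf_2(0,0)\neq0$, then \eqref{NL} can be treated locally by linearization at zero. If $\partial_uf_2(0,0)=0$, the control has no effect on the second linearized equation, and the nonlinearity has to be used.

\subsection{The ``odd power system''}

The model case is $f_1=0$, $f_2=u^n$. The maximum principle rules out even $n$. So we fix $k\in\N^*$, set $n:=2k+1$, and consider
\begin{equation}\tag{Odd}\label{Odd}
\left\{
\begin{array}{ll}
Pu=h1_\omega&\text{in }Q_T,\\
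Pv=u^{n}&\text{in }Q_T,\\
u=v=0&\text{on }(0,T)\times\partial\Omega,\\
(u,v)(0)=(u_0,v_0)&\text{in }\Omega .
\end{array}
\right.
\end{equation}

Coron, Guerrero and Rosier \cite{CGR} treated $n=3$ by Coron's \emph{return method} (see \cite[Chapter 6]{C}). They build a nonzero smooth compactly supported solution of $P\overline v=\overline u^{3}$. This is delicate, because $P\overline v$ has to change sign and its cube root has to remain smooth where it does. They conclude with a Carleman estimate for the linearized system and a fixed point argument. Coron and Guilleron \cite{CG} extended the construction to three equations, and used homogeneity to reach large data.

Le Balc'h \cite{LB} proved global null-controllability for every odd $n$, with a bound on the control. He reduced the problem to finding a null control of the heat equation of the form $U^n$, with $U$ regular. He obtained $U$ from a Carleman estimate in $L^{n+1}$ (proved by a first bootstrap), a penalized minimization problem in $L^{(n+1)/n}$, a second bootstrap and a passage to the limit. Le Balc'h and Takahashi \cite{LBT} later adapted this method to a semilinear second equation. Their construction of $U$ saves one bootstrap, and still relies on weighted $L^p$ observability, maximal regularity and duality.

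\subsection{An elementary approach}

We keep the reduction of \cite{LB} and replace the construction of $U$. The $n$-th root of a smooth function can be singular only at the zeros of that function, and we proceed as follows.
\begin{enumerate}
\item Take the standard bump function $w$. The source $Pw$ steers $0$ to $0$. Shortly before $w$ dies out, $Pw$ is negative wherever $w\neq0$, and its root is smooth.
\item At earlier times, mollify the root. This creates a small error in the state.
\item Remove this error, together with a small initial datum, by a small \emph{linear} control placed where $Pw<0$. No zero is created, so the root stays smooth.
\end{enumerate}
Scaling then gives large data and the estimate. Apart from Theorem \ref{heat}, used as a statement, the proof needs only textbook facts on the heat equation. It involves no weighted estimate, maximal regularity, duality or fixed point.

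Several ingredients are borrowed. Working near a trajectory from $0$ to $0$ is the idea of the return method, and exponentially flat profiles are used to get smooth roots at the edge of the support in \cite{CGR}. The scaling is the one of \cite{CG}. Following an approximate control by a local exact one is a familiar scheme. The cut-off which regularizes linear controls goes back to Bodart, Gonz\'alez-Burgos and P\'erez-Garc\'ia \cite{BGP}. The point which seems to be new is that \emph{only the end of the reference trajectory has to be exact, and no change of sign is needed there}.

\section{Main results}

\subsection{Definitions and standard facts}

We denote by $s\mapsto s^{1/n}$ the inverse of $s\mapsto s^n$ on $\R$. The norm $\norm{\cdot}_{C^j}$ is the supremum of all derivatives in $(t,x)$ of order at most $j$. Constants $C$, $C_j$ may change from line to line, and never depend on the initial data.

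For $a<b$, let $W(a,b):=L^2(a,b;H^1_0(\Omega))\cap H^1(a,b;H^{-1}(\Omega))$. This space embeds in $C([a,b];L^2(\Omega))$. Given $y_0\in L^2(\Omega)$ and $F\in L^2((a,b)\times\Omega)$, there is a unique $y\in W(a,b)$ with $Py=F$ and $y(a)=y_0$. Since the heat semigroup contracts $L^2$ and $L^\infty$,
\begin{equation}\label{duhamel}
\norm{y(t)}_{L^p(\Omega)}\leq\norm{y_0}_{L^p(\Omega)}+\int_a^t\norm{F(s)}_{L^p(\Omega)}\,ds,\qquad p\in\{2,\infty\}.
\end{equation}
We say that $F$ \emph{steers $y_0$ to zero on $(a,b)$} if $y(b)=0$.

We also use \emph{interior regularity} (see \cite[Section 4.4]{H} and \cite[Section 2.3.3]{E}). Let $G\subset\R^{1+N}$ be open and $y\in L^2(G)$. If $Py$ is smooth in $G$, then so is $y$. Moreover, for each compact $K\subset G$ and each $j\in\N$,
\begin{equation}\label{interior}
Py=0\text{ in }G\quad\Longrightarrow\quad\norm{y}_{C^j(K)}\leq C_{j,K,G}\norm{y}_{L^2(G)} .
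\end{equation}

\begin{defi}
A \emph{solution} of \eqref{NL} is a weak solution in $(W(0,T)\cap L^\infty(Q_T))^2$. By Gronwall's lemma there is at most one. The system is \emph{globally null-controllable} if each $(u_0,v_0)\in L^\infty(\Omega)^2$ admits a control $h\in L^2(Q_T)$ for which the solution exists and vanishes at time $T$. It is \emph{locally null-controllable} if this holds for all data in a neighborhood of zero in $L^\infty(\Omega)^2$.
\end{defi}

\subsection{Statements}

\begin{theo}\label{main1}
System \eqref{Odd} is globally null-controllable. In fact, there are constants $(C_j)_{j\in\N}$ such that each $(u_0,v_0)\in L^\infty(\Omega)^2$ admits a control $h\in C_c^\infty((0,T)\times\omega)$ for which $(u,v)(T)=(0,0)$ and
\begin{equation}\label{cost}
\forall j\in\N,\qquad\norm{h}_{C^j}\leq C_j\Big(\norm{u_0}_{L^\infty(\Omega)}+\norm{v_0}_{L^\infty(\Omega)}^{1/(2k+1)}\Big).
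\end{equation}
\end{theo}

\begin{rmk}
The case $j=0$ bounds $\norm{h}_{L^p(Q_T)}$ in the same way for all $p\in[2,\infty]$. For $p<\infty$, this is the main theorem of \cite{LB} (Theorem 2.5 there). The case $p=\infty$ is obtained in \cite[Remark 2.7]{LB} when $\Omega$ is of class $C^{2,\alpha}$.
\end{rmk}

The same construction gives a local result.

\begin{theo}\label{main2}
Assume that $f_1(0,v)=0$ for all $v\in\R$, and that $f_2(u,v)=u^{2k+1}g(u,v)$ with $g\in C^\infty(\R^2;\R)$ and $g(0,0)\neq0$. Then \eqref{NL} is locally null-controllable.
\end{theo}

\begin{rmk}
By Taylor's formula, this covers $f_2=g_1(u)g_2(v)$, where $g_1,g_2$ are smooth, $g_1$ has a zero of order exactly $2k+1$ at $0$, and $g_2(0)\neq0$. That case is the second result of \cite{LB} (Theorem 2.8 there).
\end{rmk}

Sections \ref{secglobal} and \ref{secodd} contain the whole proof of Theorem \ref{main1}. Theorem \ref{main2} is proved in Section \ref{seclocal}.

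\section{Global null-controllability of the ``odd power system''}\label{secglobal}

The division into two steps is that of \cite[Section 3]{LB}.

\subsection{First step: a smooth control for $u$}

The following form of Theorem \ref{heat} is classical. We include its proof, by the cut-off argument of \cite{BGP}.

\begin{lem}\label{smooth}
Let $a<b$ and let $B\subset\Omega$ be open and nonempty. Each $y_0\in L^2(\Omega)$ is steered to zero on $(a,b)$ by some $F\in C_c^\infty((a,b)\times B)$ with $\norm{F}_{C^j}\leq C_j\norm{y_0}_{L^2(\Omega)}$ for all $j\in\N$.
\end{lem}

\begin{proof}
Fix $a<a'<b'<b$ and a ball $B_0\Subset B$. Take $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B_0}$, and a smooth $\theta(t)$ equal to $1$ for $t\leq a'$ and to $0$ for $t\geq b'$. Let $z\in W(a,b)$ solve $Pz=0$, $z(a)=y_0$. Theorem \ref{heat}, applied on $(a',b')$, gives $y\in W(a,b)$ such that
\[
y=z\ \text{ for }t\leq a',\qquad y=0\ \text{ for }t\geq b',\qquad Py=0\ \text{ in }(a,b)\times(\Omega\setminus\overline{B_0}).
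\]
By \eqref{duhamel}, the $L^2$ norms of $y$ and $z$ are at most $C\norm{y_0}_{L^2(\Omega)}$. The function $Y:=(1-\chi)y+\chi\theta z\in W(a,b)$ goes from $y_0$ to $0$, and
\[
F:=PY=\chi\theta'z+2\nabla\chi\cdot\nabla(y-\theta z)+(\Delta\chi)(y-\theta z)
\]
is supported in $[a',b']\times\supp\chi$. This formula involves $y$ only on $\supp\nabla\chi$, which does not meet $\overline{B_0}$. Hence $F$ is smooth, and \eqref{interior} gives the bounds.
\end{proof}

Let $(u_0,v_0)\in L^\infty(\Omega)^2$. By Lemma \ref{smooth}, some $h_1\in C_c^\infty((0,T/2)\times\omega)$ steers $u_0$ to zero on $(0,T/2)$. We solve the two equations of \eqref{Odd} on $(0,T/2)$, one after the other, and apply \eqref{duhamel} with $p=\infty$ to each. The solution is bounded, and
\begin{equation}\label{half}
\begin{gathered}
u(T/2)=0,\qquad\norm{h_1}_{C^j}\leq C_j\norm{u_0}_{L^\infty(\Omega)},\\
\norm{v(T/2)}_{L^\infty(\Omega)}\leq\norm{v_0}_{L^\infty(\Omega)}+C\norm{u_0}_{L^\infty(\Omega)}^n .
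\end{gathered}
\end{equation}

\subsection{Second step: an odd power as a control for $v$}

The key statement is a smooth version of \cite[Proposition 3.7]{LB}. It is proved in Section \ref{secodd}.

\begin{prop}\label{key}
Let $\tau>0$. For each $y_0\in L^2(\Omega)$ there is $U\in C_c^\infty((0,\tau)\times\omega)$ such that $U^n$ steers $y_0$ to zero on $(0,\tau)$ and
\[
\forall j\in\N,\qquad\norm{U}_{C^j}\leq C_j\norm{y_0}_{L^2(\Omega)}^{1/n}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
On $(0,T/2)$ we use $h:=h_1$. Proposition \ref{key}, translated in time, gives $U\in C_c^\infty((T/2,T)\times\omega)$ such that $U^n$ steers $v(T/2)$ to zero on $(T/2,T)$. On this interval we use $h:=PU$. Then $h\in C_c^\infty((0,T)\times\omega)$. Since $u(T/2)=0$, we have $u=U$ on $(T/2,T)$, and therefore $(u,v)(T)=(0,0)$. The solution is bounded by \eqref{duhamel}. Finally, \eqref{cost} follows from \eqref{half} and from $\norm{PU}_{C^j}\leq C_j\norm{v(T/2)}_{L^2(\Omega)}^{1/n}$.
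\end{proof}

\section{Odd powers as controls for the heat equation}\label{secodd}

\subsection{The end of a bump function}

After a translation in space, $\omega$ contains the closure of a ball $B=\{|x|<r\}$. Fix $0<a<b<\tau$. On $(a,b)\times B$, set
\[
d:=r^2-|x|^2,\qquad\phi:=\frac1{t-a}+\frac1{b-t}+\frac1d,\qquad w:=e^{-\phi}.
\]
Extended by zero, $w$ belongs to $C_c^\infty((0,\tau)\times\omega)$. The function
\[
R:=(Pw)^{1/n}
\]
is thus continuous, with compact support in $(0,\tau)\times\omega$.

\begin{lem}\label{bump}
There is $c\in(a,b)$ such that $Pw<0$ in $(c,b)\times B$ and $R$ is smooth in $(c,\tau)\times\Omega$.
\end{lem}

\begin{proof}
In $(a,b)\times B$ we have $Pw=-qe^{-\phi}$, where
\[
q=\partial_t\phi+|\nabla\phi|^2-\Delta\phi
=\left[\frac1{(b-t)^2}-\frac1{(t-a)^2}\right]+\left[\frac{4|x|^2}{d^4}-\frac{8|x|^2}{d^3}-\frac{2N}{d^2}\right].
\]
The second bracket tends to $+\infty$ as $|x|\to r$, so it is bounded below on $B$. The first one tends to $+\infty$ as $t\to b$. Hence $q\geq1$ in $(c,b)\times B$ for some $c\in(a,b)$.

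In this set, $R=-q^{1/n}e^{-\phi/n}$. The functions $\phi$, $q$ and each of their derivatives are $O(\phi^M)$ for some $M$. Since $q\geq1$, each derivative of $R$ is $O(\phi^{M}e^{-\phi/n})$ for some $M$. Thus $R$ and all its derivatives tend to zero as $t\to b$ or $|x|\to r$. As $R=0$ in the rest of $(c,\tau)\times\Omega$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

It is enough to find $\delta>0$ and constants $C_j$ such that each $y_0$ with $\norm{y_0}_{L^2(\Omega)}=\delta$ is steered to zero by some $U^n$, where $U\in C_c^\infty((0,\tau)\times\omega)$ and $\norm{U}_{C^j}\leq C_j$. Indeed, for any $y_0\neq0$, put $\lambda:=(\norm{y_0}_{L^2(\Omega)}/\delta)^{1/n}$. If $U$ is associated with $\lambda^{-n}y_0$, then $\lambda U$ has the required properties for $y_0$. For $y_0=0$, take $U=0$.

\medskip
\noindent\textbf{Step 1: choice of $\delta$.}
Fix $c<t_1<t_2<b$ and a ball $B'\Subset B$. By Lemma \ref{bump}, there is $m>0$ such that
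\[
Pw\leq-2m\quad\text{in }D:=(t_1,t_2)\times B'.
\]
By Lemma \ref{smooth}, there is $\delta>0$ such that each state of $L^2$ norm at most $2\delta$ is steered to zero on $(t_1,t_2)$ by a control $F$ with
\begin{equation}\label{F}
F\in C_c^\infty(D),\qquad|F|\leq m,\qquad\norm{F}_{C^j}\leq C_j\quad(j\in\N).
\end{equation}

\medskip
\noindent\textbf{Step 2: mollification.}
Let $\theta(t)$ be smooth, equal to $1$ near $[0,c]$ and to $0$ for $t\geq t_1$. Let $R_\varepsilon$ be a mollification of $R$ in $(t,x)$, and put $V:=\theta R_\varepsilon+(1-\theta)R$. By Lemma \ref{bump}, $V\in C_c^\infty((0,\tau)\times\omega)$ for small $\varepsilon$. As $\varepsilon\to0$, $V^n$ tends uniformly to $R^n=Pw$. We can therefore fix $\varepsilon$ so that the error $E:=V^n-Pw$ satisfies
\begin{equation}\label{E}
\int_0^{t_1}\norm{E(t)}_{L^2(\Omega)}\,dt\leq\delta,\qquad E=0\ \text{ for }t\geq t_1 .
\end{equation}
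Nothing chosen so far depends on $y_0$.

\medskip
\noindent\textbf{Step 3: correction.}
Let $\norm{y_0}_{L^2(\Omega)}=\delta$. By \eqref{duhamel} and \eqref{E}, the source $E$ brings $y_0$ to a state of norm at most $2\delta$ at time $t_1$. Let $F$ be the control of Step 1 for this state, extended by zero. Since $E=0$ after $t_1$, the source $E+F$ steers $y_0$ to zero on $(0,\tau)$. Adding $w$ to the corresponding solution changes neither its initial value nor its final value. Hence
\[
Pw+E+F=V^n+F
\]
also steers $y_0$ to zero on $(0,\tau)$.

\medskip
\noindent\textbf{Step 4: the root.}
Set $U:=(V^n+F)^{1/n}$. Outside the compact set $\supp F\subset D$, we have $U=V$. In $D$, we have $V^n+F=Pw+F\leq-m$, and $s\mapsto s^{1/n}$ is smooth on $(-\infty,-m]$. So $U\in C_c^\infty((0,\tau)\times\omega)$. By \eqref{F} and the chain rule, $\norm{U}_{C^j}$ is bounded independently of $y_0$ for each $j$. This proves Proposition \ref{key}, and with it Theorem \ref{main1}.\qed

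\section{Local null-controllability for more general nonlinearities}\label{seclocal}

In \cite{LB}, the local result comes from the controllability of a coupled system, linearized around a reference trajectory. Here we repeat the two steps of Section \ref{secglobal}, as \cite{LBT} does for another class of systems. The first step is now the usual fixed point argument for semilinear heat equations (see \cite{FCZ}). It uses two published results.

\begin{theo}[{\cite[Theorem 3.1]{FCZ}}]\label{potential}
Let $\tau,M>0$. There is $C_M>0$ with the following property. If $\norm{\alpha}_{L^\infty(Q_\tau)}\leq M$ and $y_0\in L^2(\Omega)$, then for some $h$ with $\norm{h}_{L^\infty(Q_\tau)}\leq C_M\norm{y_0}_{L^2(\Omega)}$, the solution $y\in W(0,\tau)$ of $Py=\alpha y+h1_\omega$, $y(0)=y_0$ vanishes at time $\tau$.
\end{theo}

\begin{theo}[Kakutani's theorem in Banach spaces, \cite{BK}]\label{kakutani}
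Let $Z$ be a nonempty closed convex subset of a Banach space. Let $\Lambda$ assign to each $z\in Z$ a nonempty convex subset of $Z$. If $\Lambda$ has a closed graph and a relatively compact range, then $z\in\Lambda(z)$ for some $z\in Z$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\tau:=T/2$ and $\rho:=\norm{(u_0,v_0)}_{L^\infty(\Omega)^2}$.

\medskip
\noindent\textbf{Step 1: control of $u$ on $(0,\tau)$.}
Since $f_i(0,v)=0$, we can write $f_i(u,v)=\alpha_i(u,v)u$ with $\alpha_i$ smooth, for $i=1,2$. Let $M$ bound $|\alpha_1|$ and $|\alpha_2|$ on $[-1,1]^2$. Let $Z\subset L^2(Q_\tau)^2$ be the set of functions with values in $[-1,1]^2$. For $z\in Z$, let $\Lambda(z)$ be the set of $(u,v)\in W(0,\tau)^2$ such that
\begin{equation}\label{frozen}
Pu=\alpha_1(z)u+h1_\omega,\quad Pv=\alpha_2(z)u,\quad(u,v)(0)=(u_0,v_0),\quad u(\tau)=0
\end{equation}
for some $h$ with $\norm{h}_{L^\infty(Q_\tau)}\leq C_M\norm{u_0}_{L^2(\Omega)}$. This set is convex, and it is nonempty by Theorem \ref{potential}.

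By the maximum principle, its elements satisfy $|u|,|v|\leq C\rho$, with $C$ independent of $z$. So $\Lambda(z)\subset Z$ if $\rho$ is small. The range of $\Lambda$ is bounded in $W(0,\tau)^2$ by the energy estimate, hence relatively compact in $L^2(Q_\tau)^2$ by the Aubin--Lions lemma.

To see that the graph is closed, let $z_l\to z$ and $(u_l,v_l)\to(u,v)$ in $L^2(Q_\tau)^2$, with $(u_l,v_l)\in\Lambda(z_l)$. Then $\alpha_i(z_l)u_l\to\alpha_i(z)u$ in $L^2(Q_\tau)$. Along a subsequence, the controls converge weakly-$*$ in $L^\infty(Q_\tau)$ and the states converge weakly in $W(0,\tau)^2$. Thus \eqref{frozen} and the bound on $h$ pass to the limit.

Theorem \ref{kakutani} now gives a bounded control and a bounded solution of \eqref{NL} on $(0,\tau)$, with $u(\tau)=0$ and $\norm{v(\tau)}_{L^\infty(\Omega)}\leq C\rho$.

\medskip
\noindent\textbf{Step 2: control of $v$ on $(\tau,T)$.}
The map $(u,v)\mapsto(u\,g(u,v)^{1/n},v)$ is smooth near the origin and fixes the points $(0,v)$. Its Jacobian at the origin is $g(0,0)^{1/n}\neq0$. By the inverse function theorem, there are $\eta>0$ and a smooth function $\gamma$ on $(-\eta,\eta)^2$ with
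\[
f_2(\gamma(s,v),v)=s^n,\qquad\gamma(0,v)=0 .
\]
Let $U$ be given by Proposition \ref{key} on $(\tau,T)$ for the datum $v(\tau)$. Continue $v$ by solving $Pv=U^n$, so that $v(T)=0$. By interior regularity, $v$ is smooth in $(\tau,T)\times\Omega$. Moreover $|U|\leq C\rho^{1/n}$ and, by \eqref{duhamel}, $|v|\leq C\rho$. For small $\rho$ we may thus define, on $(\tau,T)\times\Omega$,
\[
u:=\gamma(U,v),\qquad h:=Pu-f_1(u,v).
\]
Both functions are smooth. They vanish outside $\supp U\subset(\tau,T)\times\omega$, because $\gamma(0,v)=f_1(0,v)=0$. Since $f_2(u,v)=U^n$, this continues the solution of Step 1 to a solution of \eqref{NL} on $(0,T)$, and $(u,v)(T)=(0,0)$.
\end{proof}

\section{Other ``power systems''}

The two power couplings of \cite[Sections 6.3 and 6.4]{LB} only require another choice of root.

\subsection{Signed powers}

\begin{prop}
Let $n\geq1$ be real. Theorem \ref{main1} holds for the coupling $|u|^{n-1}u$, with the exponent $1/n$ in \eqref{cost}.
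\end{prop}

\begin{proof}
In Sections \ref{secglobal} and \ref{secodd}, read $s^n$ as $|s|^{n-1}s$ and $s^{1/n}$ as its inverse. We only used that these two maps are continuous and positively homogeneous, and that $s^{1/n}=-|s|^{1/n}$ for $s<0$.
\end{proof}

\subsection{Even powers in $\C$}

\begin{prop}
Let $n\geq2$ be an even integer. Theorem \ref{main1} holds for the coupling $u^n$, with complex-valued data, states and controls, and with the exponent $1/n$ in \eqref{cost}.
\end{prop}

\begin{proof}
Lemma \ref{smooth} extends to complex data by taking real and imaginary parts. Define $R$ with the continuous root equal to $s^{1/n}$ for $s\geq0$ and to $e^{i\pi/n}|s|^{1/n}$ for $s<0$. In the proof of Lemma \ref{bump}, the formula for $R$ becomes $e^{i\pi/n}q^{1/n}e^{-\phi/n}$. The scaling and Steps 1 to 3 of Section \ref{secodd} are unchanged. In Step 4, set $U:=V$ outside $D$ and $U:=e^{i\pi/n}(-Pw-F)^{1/n}$ in $D$, with the principal root. This root is smooth because $\operatorname{Re}(-Pw-F)\geq m$ in $D$. Again $U^n=V^n+F$, and $U=V$ outside $\supp F$, so the proof ends as before.
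\end{proof}

\end{document}
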